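# Purely singular continuous spectrum for the Neumann–Poincaré operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge2$ we prove that there are bounded Lipschitz domains, smooth except at one boundary point, whose Neumann–Poincaré operator has purely singular continuous spectrum on the energy space. We also show that singular continuous spectrum is typical for Lipschitz domains in the sense of Baire category.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain with connected boundary. Its Neumann–Poincaré (NP) operator is
$$K^*_\Omega\varphi(x)=\frac1{|\mathbb S^{d-1}|}\,\mathrm{p.v.}\!\int_{\partial\Omega}\frac{(x-y)\cdot\nu_x}{|x-y|^d}\,\varphi(y)\,ds(y).$$
It is self-adjoint on the *energy space* $H^{-1/2}_0(\partial\Omega)$ of mean-zero densities, with norm $\|\nabla S\varphi\|_{L^2(\mathbb R^d)}$, where $S$ is the single layer potential [KPS, PP1]. We always work on this space, and write $r(\Omega)$ for the norm of $K^*_\Omega$. Passing to all of $H^{-1/2}$ only adds the simple eigenvalue $1/2$.

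A self-adjoint operator can have point, absolutely continuous and singular continuous spectrum. The problem of which types occur for the NP operator was taken up by Helsing, Kang and Lim [HKL]. The best previous results are as follows.

- For smooth boundaries the operator is compact, so the spectrum is pure point.
- For intersecting discs the spectrum is purely absolutely continuous (Kang, Lim and Yu [KLY]).
- For planar domains with corners, Perfekt and Putinar [PP2] found the essential spectrum. Perfekt [P] proved that a curvilinear corner produces absolutely continuous spectrum and **no** singular continuous spectrum.
- Eigenvalues can be embedded in the essential spectrum (Li and Shipman [LS]). In three dimensions there can be infinitely many (Li, Perfekt and Shipman [LPS]).
- Essential spectra have been described for rotationally symmetric conical points [HP], polyhedra [dLP] and self-similar chains [R].

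The numerical phenomenon called "singularly continuous spectrum" in [HKL] consists, as its authors explain, of embedded eigenvalues. To my knowledge, no domain with a nonzero singular continuous spectral subspace was known in any dimension. We show that such domains exist, and that this subspace can be the whole energy space.

**Theorem A.** *Let $d\ge2$, let $\Omega_0\subset\mathbb R^d$ be a bounded $C^\infty$ domain with connected boundary, let $p\in\partial\Omega_0$, and let $r(\Omega_0)<b<1/2$. There is a Lipschitz domain $\Omega$, equal to $\Omega_0$ outside any prescribed neighbourhood of $p$, such that:*

1. *$\partial\Omega$ is $C^\infty$ away from $p$ and has a tangent plane at $p$;*
2. *the spectrum of $K^*_\Omega$ is $[-b,b]$ and is purely singular continuous;*
3. *all spectral measures are carried by one set of Hausdorff dimension zero.*

Taking $\Omega_0$ to be a ball gives every $b\in(\frac{d-2}{2d},\frac12)$. No $b<\frac{d-2}{2d}$ is possible; see the final remark. The boundary cannot be $C^1$, since the operator is then compact (see [FJR], and [KPS] for the passage to the energy space).

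For $M>0$ let $\beta(M)$ be the constant defined in (3) below. It satisfies $0<\beta(M)<1/2$, and $\beta(M)\to1/2$ as $M\to\infty$.

**Theorem B.** *Let $d\ge 2$ and $M>0$.*

1. *Give the $M$-Lipschitz functions $f$ on $\mathbb S^{d-1}$ the uniform metric. For a dense $G_\delta$ set of $f$, the NP operator of the star-shaped domain $\{s\theta:0\le s<e^{f(\theta)}\}$ has no absolutely continuous spectrum and no eigenvalue in $(-\beta(M),\beta(M))$. Its singular continuous spectrum contains $[-\beta(M),\beta(M)]$.*
2. *Give the $M$-Lipschitz functions $h$ on $\mathbb R^{d-1}$ the topology of locally uniform convergence. For a dense $G_\delta$ set of $h$, the NP operator of $\{x_d<h(x')\}$, defined as in Section 2, has purely singular continuous spectrum $[-\beta(M),\beta(M)]$.*

**Method.** The starting point is the idea of Li and Shipman [LS]. A tiny feature attached to a smooth boundary hardly moves the existing eigenvalues, yet by scale invariance it contributes its own spectrum at full strength. They overlap the two spectra and use symmetry to prevent any interaction.

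We force an interaction. We attach smooth bumps tuned exactly to an eigenvalue of the host, and show that they capture at least half of the energy of the perturbed eigenfunction (Lemma 8). The main difficulty is to find bumps that couple to the host (Lemma 10). A category argument modelled on Simon's Wonderland theorem [S] then removes all eigenvalues. The expansions in Section 3 are variants of the polarization tensor expansions for small inclusions [AK].

## 2. Preliminaries

### The operator on gradient fields

We use Poincaré's variational formulation; compare [KPS, BZ]. Hilbert spaces are real. Let $\mathcal H\subset L^2(\mathbb R^d;\mathbb R^d)$ be the closed subspace of gradients. The orthogonal projection $P$ onto $\mathcal H$ is the Fourier multiplier $kk^T/|k|^2$. For measurable $E\subset\mathbb R^d$ define the self-adjoint operator
$$A_Ew=P\big((\tfrac12-1_E)w\big),\qquad w\in\mathcal H .$$
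The equation $A_Ew=\lambda w$ means
$$\operatorname{div}\big((\tfrac12-\lambda-1_E)w\big)=0.\tag{1}$$
Similar sets give unitarily equivalent operators, and $A_{E^c}=-A_E$. Let $\rho_{E,\psi}$ denote the spectral measure of $\psi\in\mathcal H$.

The eigenspaces for $1/2$ and $-1/2$ consist of the fields vanishing on $E$ and on $E^c$, respectively. Let $\mathcal N_E$ be their sum, and put $\mathcal S_E=\mathcal N_E^\perp$.

If $\Omega$ is a bounded Lipschitz domain with connected boundary, then $\varphi\mapsto\nabla S\varphi$ is unitary from the energy space onto $\mathcal S_\Omega$. With the convention $-\Delta S\varphi=\varphi\,ds$, the jump relation gives
$$\langle A_\Omega\nabla S\varphi,\nabla v\rangle=\tfrac12\langle\varphi,v\rangle_{\partial\Omega}-\langle(\tfrac12-K_\Omega^*)\varphi,v\rangle_{\partial\Omega}=\langle\nabla SK_\Omega^*\varphi,\nabla v\rangle .$$
Thus $K^*_\Omega$ is unitarily equivalent to $A_\Omega|_{\mathcal S_\Omega}$. For general $E$ we call $A_E|_{\mathcal S_E}$ the NP operator. Its norm is
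$$r(E)=\sup\{|\lambda|:\lambda\in\sigma(A_E),\ |\lambda|<\tfrac12\}.$$
Write $E_n\to E$ if $1_{E_n}\to1_E$ in $L^1_{\rm loc}$.

**Lemma 1.**

(a) *If $E_n\to E$, then $A_{E_n}\to A_E$ strongly and $\rho_{E_n,\psi}\to\rho_{E,\psi}$ weakly. Every open set meeting $\sigma(A_E)$ meets $\sigma(A_{E_n})$ for large $n$. In particular $r(E)\le\liminf r(E_n)$.*

(b) *Put $\kappa(E)=\frac{1+2r(E)}{1-2r(E)}$. If $\Phi$ is an $\ell$-bi-Lipschitz homeomorphism of $\mathbb R^d$, then $\kappa(\Phi E)\le\ell^{2d+4}\kappa(E)$.*

*Proof.* Strong convergence follows from dominated convergence. The rest of (a) is a standard consequence.

For (b), define quadratic forms $q_-$ and $q_+$ on $\mathcal H/\mathcal N_E$ by minimizing $\int_E|w|^2$ and $\int_{E^c}|w|^2$ over a coset. Both minima are attained at the representative $w\in\mathcal S_E$. For this representative, $\|w\|^2=q_++q_-$ and $2\langle A_Ew,w\rangle=q_+-q_-$. Hence $\kappa(E)$ is the best constant in $\kappa^{-1}q_-\le q_+\le\kappa q_-$. Composing potentials with $\Phi$ changes each form by a factor of at most $\ell^{d+2}$. ∎

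Write $x=(x',x_d)$, $H=\{x_d<0\}$, $Rx=(x',-x_d)$, and
$$\Sigma=(-\tfrac12,0)\cup(0,\tfrac12).$$
For $H$, reflection gives $q_+=q_-$. So $r(H)=0$, and $A_H$ has no spectrum in $\Sigma$.

A *profile* is a function $g\in C_c^\infty(\mathbb R^{d-1})$, and its *slope* is $\|\nabla g\|_\infty$. Put
$$H_g=\{x_d<g(x')\},\qquad\chi_g=1_{H_g}-1_H,\qquad A_g=A_{H_g},\qquad r(g)=r(H_g).$$
A *smooth set* is either some $H_g$ or a bounded $C^\infty$ domain with connected boundary.

**Lemma 2.** *If $E$ is a smooth set, then $r(E)<1/2$, and $\sigma(A_E)\cap\Sigma$ consists of isolated eigenvalues of finite multiplicity.*

*Proof.* For bounded $E$, the NP operator is compact and does not have the eigenvalues $\pm1/2$. This gives both claims.

For $E=H_g$, Lemma 1(b) applied to the shear $x\mapsto x+g(x')e_d$ gives $r(g)<1/2$. Let $\lambda\in\Sigma$, and suppose that $\nabla u_n\rightharpoonup0$ and $(A_g-\lambda)\nabla u_n\to0$. By Weyl's criterion it suffices to show that $\nabla u_n\to0$.

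Take $\zeta\in C_c^\infty$ equal to $1$ near $\operatorname{supp}\chi_g$. Normalize all potentials to have mean zero on a ball containing $\operatorname{supp}\zeta$. With $a=\frac12-\lambda-1_E$,
$$\int a\nabla(\zeta u_n)\cdot\nabla\phi=\int a\nabla u_n\cdot\nabla(\zeta\phi)+\int a(u_n\nabla\phi-\phi\nabla u_n)\cdot\nabla\zeta .$$
By Poincaré's inequality and Rellich's theorem, this tends to zero uniformly for $\|\nabla\phi\|\le1$. So $A_g-\lambda$ sends both weakly null sequences $\nabla(\zeta u_n)$ and $\nabla((1-\zeta)u_n)$ to null sequences.

On the first sequence $A_g$ acts as $A_D$, where $D$ is a bounded smooth set agreeing with $H_g$ on $\operatorname{supp}\zeta$. On the second it acts as $A_H$. Neither operator has $\lambda$ in its essential spectrum, so both sequences tend to zero. ∎

### Flat pieces of boundary

We say that $E$ is *flat in a ball* $B$ if $B$ is centred on $\partial H$ and $E\cap B=H\cap B$. For bounded $E$ we allow a rigid change of coordinates first. Points of $B\cap\partial H$ are *flat points*. Put $B^\pm=B\cap\{\pm x_d>0\}$ and $a_\pm=\pm\frac12-\lambda$.

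For $\xi\in\mathbb R^d$, let $L_\lambda\xi$ be the field equal to $(\xi',\xi_d/a_\pm)$ on $\{\pm x_d>0\}$. It is a gradient, and it solves (1) for $E=H$.

**Lemma 3.** *Let $E$ be a smooth set, flat in $B$. Let $\lambda\in\Sigma$, and let $w=\nabla u\in L^2(B)$ solve (1) in $B$.*

(a) *At each flat point $y$ there is a vector $w[y]\in\mathbb R^d$, linear in $w$ and continuous in $y$, such that the one-sided limits of $w$ at $y$ are the two values of $L_\lambda w[y]$.*

(b) *If $w_n$ are such solutions for $\lambda_n\to\lambda$, and $w_n\rightharpoonup w$ in $L^2(B)$, then $w_n\to w$ in $L^\infty_{\rm loc}(B)$.*

(c) *If $w\in L^2_{\rm loc}(\mathbb R^d)$ is a nonzero gradient solving (1) everywhere, then $w[y]\ne0$ on an open dense subset of $B\cap\partial H$.*

*Proof.* On $B^+$, the harmonic function $u-u\circ R$ has zero Dirichlet data on $\partial H$. Testing (1) with even functions shows that $a_+u+a_-u\circ R$ has zero Neumann data there. Both functions extend harmonically to $B$ by reflection.

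Since $a_++a_-=-2\lambda\ne0$, each of $u|_{B^\pm}$ extends harmonically to $B$, with energy bounds locally uniform in $\lambda$. Interior estimates and the transmission conditions give (a) and (b).

If $w[y]=0$ on an open piece of $\partial H$, both extensions are constant, by uniqueness for the Cauchy problem. Both sides of $\partial E$ are connected, so $w=0$. This proves (c). ∎

Let $E$ be smooth and flat in $B$. Given distinct flat points $y_1,\dots,y_N$ and profiles $g_1,\dots,g_N$, we *insert bumps* by defining, for small $\varepsilon>0$, the smooth set $E_\varepsilon$ with
$$1_{E_\varepsilon}=1_E+\sum_j\chi_j^\varepsilon,\qquad\chi^\varepsilon_j(x)=\chi_{g_j}\Big(\frac{x-y_j}\varepsilon\Big).\tag{2}$$
With $E_0=E$, this is a continuous path of sets.

**Lemma 4.** *If $N=1$ and $g_1\ge0$ is nonzero, then $0$ is not an eigenvalue of $A_{E_\varepsilon}$.*

*Proof.* Let $G=E_\varepsilon\cap B^+$, so that $\overline G\subset B$. Suppose $A_{E_\varepsilon}\nabla u=0$. Now $a_-=-a_+$, so the preceding proof shows that $u-u\circ R$ has zero Cauchy data on the flat part away from $\overline G$. It therefore vanishes on the connected set $B^+\setminus\overline G$.

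Hence $\omega=(u-u\circ R)1_{B^+}$ lies in $H^1(\mathbb R^d)$. Both $\nabla\omega$ and $\nabla(\omega\circ R)$ vanish outside $E_\varepsilon$, so both are orthogonal to $\nabla u$. Thus
$$\|\nabla\omega\|^2=\langle\nabla u,\nabla\omega\rangle-\langle\nabla u,\nabla(\omega\circ R)\rangle=0,$$
and $u$ is even in $B$.

Test (1) with $\zeta u$, where $\zeta\in C_c^\infty(B)$ is even and equals $1$ on $G$. The coefficient is the odd function $\frac12-1_H$ minus $1_G$, so we obtain $\int_G|\nabla u|^2=0$. By analyticity $\nabla u=0$ in $E_\varepsilon$. Then $0=A_{E_\varepsilon}\nabla u=\frac12\nabla u$. ∎

Define
$$\beta(M)=\sup\{r(g):g\text{ a profile of slope}<M\}.\tag{3}$$

**Lemma 5.** *For each profile $g$, the function $t\mapsto r(tg)$ is continuous and vanishes at $0$. Moreover $0<\beta(M)<1/2$, and $\beta(M)\to1/2$ as $M\to\infty$.*

*Proof.* Continuity and $\beta(M)<1/2$ follow from Lemma 1(b) applied to shears. Lemma 4 with $E=H$ gives $\beta(M)>0$.

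The slab $D=\{|x_1|<1\}$ is a limit of sets $H_g$: let $g\to+\infty$ for $|x_1|<1$ and $g\to-\infty$ for $|x_1|>1$. Extend boundary data of frequency $k$, equal on the two faces, harmonically to both sides. The ratio of interior to exterior energy is $\tanh|k|$. Data with small frequencies therefore give $r(D)=1/2$. Now apply Lemma 1(a). ∎

## 3. Eigenfunctions near small bumps

Let $E_\varepsilon$ be as in (2). Along a sequence $\varepsilon\to0$, suppose that
$$A_{E_\varepsilon}w_\varepsilon=\lambda_\varepsilon w_\varepsilon,\qquad\|w_\varepsilon\|\le1,\qquad\lambda_\varepsilon\to\lambda\in\Sigma,\qquad w_\varepsilon\rightharpoonup w.\tag{4}$$
Then $A_Ew=\lambda w$ by Lemma 1(a), and
$$(A_E-\lambda_\varepsilon)w_\varepsilon=\sum_jP(\chi_j^\varepsilon w_\varepsilon).\tag{5}$$
Put $W_j^\varepsilon(x)=w_\varepsilon(y_j+\varepsilon x)$. Pairing (5) with $w$ gives
$$(\lambda-\lambda_\varepsilon)\langle w_\varepsilon,w\rangle=\varepsilon^d\sum_j\int\chi_{g_j}(x)\,W_j^\varepsilon(x)\cdot w(y_j+\varepsilon x)\,dx.\tag{6}$$

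**Lemma 6.** *Under (4), $W_j^\varepsilon=I_j^\varepsilon+s_j^\varepsilon$, where $s^\varepsilon_j\in\mathcal H$,*
$$I_j^\varepsilon\to L_\lambda w[y_j]\ \text{ in }L^\infty_{\rm loc},\qquad(A_{g_j}-\lambda_\varepsilon)s_j^\varepsilon=P(\chi_{g_j}I_j^\varepsilon).$$

*Proof.* Set $s=(A_H-\lambda_\varepsilon)^{-1}P(\chi_j^\varepsilon w_\varepsilon)$ and $I=w_\varepsilon-s$. The fields $\chi_j^\varepsilon w_\varepsilon$ are bounded in $L^2$ and have shrinking supports. Hence $s\rightharpoonup0$ and $I\rightharpoonup w$.

In a fixed ball about $y_j$,
$$\operatorname{div}\big((\tfrac12-\lambda_\varepsilon-1_H)I\big)=\operatorname{div}\big((\tfrac12-\lambda_\varepsilon-1_H-\chi_j^\varepsilon)w_\varepsilon\big)=0.$$
By Lemma 3(b), $I\to w$ uniformly near $y_j$. The definition of $s$ also gives
$$(A_H-\lambda_\varepsilon)s-P(\chi_j^\varepsilon s)=P(\chi_j^\varepsilon I).$$
Composing $I$ and $s$ with $x\mapsto y_j+\varepsilon x$ proves the lemma. ∎

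### Bumps away from resonance

For $\lambda\in\Sigma\setminus\sigma(A_g)$ define
$$U_{g,\lambda}\xi=L_\lambda\xi+(A_g-\lambda)^{-1}P(\chi_gL_\lambda\xi),\qquad\alpha_{g,\lambda}(\xi,\eta)=\int\chi_g\,U_{g,\lambda}\xi\cdot L_\lambda\eta .$$
The field $U_{g,\lambda}\xi$ solves (1) for $H_g$. The symmetric bilinear form $\alpha_{g,\lambda}$ is the polarization tensor of the bump. Lemma 6 gives
$$W_j^\varepsilon\to U_{g_j,\lambda}w[y_j]\quad\text{in }L^2_{\rm loc},\qquad\text{if }\lambda\notin\sigma(A_{g_j}).\tag{7}$$

**Lemma 7.**

(a) *We have $\limsup_{\varepsilon\to0}r(E_\varepsilon)\le\max\{r(E),r(g_1),\dots,r(g_N)\}$.*

(b) *Let $\mu\in\Sigma$ be an eigenvalue of $A_E$, with eigenprojection $\Pi$ and $|\mu|>\max_j r(g_j)$. Let $J$ be a sufficiently small closed interval centred at $\mu$, and let $\Pi_\varepsilon$ be the spectral projection of $A_{E_\varepsilon}$ for $J$. Then $\Pi_\varepsilon\to\Pi$ in norm, and the eigenvalues of $A_{E_\varepsilon}$ in $J$ tend to $\mu$.*

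*Proof.* Suppose (4) holds and $|\lambda|>\max_jr(g_j)$. Then (7) gives $\|\chi_j^\varepsilon w_\varepsilon\|=O(\varepsilon^{d/2})$, so by (5),
$$(A_E-\lambda)w_\varepsilon\to0.\tag{8}$$

(a) There is a compactly supported diffeomorphism taking $H$ to $H_{g_j}$: use the time-one flow of $g_j(x')\zeta(x_d)e_d$, where the cutoff $\zeta$ equals $1$ on the range of $g_j$. Rescaled copies of these maps take $E$ to $E_\varepsilon$ with bi-Lipschitz constant independent of $\varepsilon$. So $r(E_\varepsilon)$ stays away from $1/2$.

If (a) failed, Lemma 2 would give unit eigenvectors satisfying (4) with $|\lambda|$ larger than the stated maximum. Then $A_E-\lambda$ is invertible, contradicting (8).

(b) Choose $J\subset\Sigma$ disjoint from each $[-r(g_j),r(g_j)]$ and from $\sigma(A_E)\setminus\{\mu\}$. By (8), any sequence of unit eigenvectors with eigenvalues in $J$ satisfies $\lambda_\varepsilon\to\mu$ and $(1-\Pi)w_\varepsilon\to0$. Hence $\operatorname{rank}\Pi_\varepsilon\le\operatorname{rank}\Pi$ for small $\varepsilon$. Lemma 1(a) gives $\Pi_\varepsilon\to\Pi$ strongly. Together with the rank bound, this implies norm convergence. ∎

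### Bumps at resonance

Let $\Pi_{g,\lambda}$ be the projection onto $\ker(A_g-\lambda)$. Define the *coupling map*
$$C_{g,\lambda}\xi=\Pi_{g,\lambda}P(\chi_gL_\lambda\xi).$$

**Lemma 8.** *Assume (4). If the vectors $v_j=C_{g_j,\lambda}w[y_j]$ are not all zero, then $\|w\|^2\le1/2$.*

*Proof.* Put $\delta_\varepsilon=\lambda-\lambda_\varepsilon$ and $V=\sum_j\|v_j\|^2>0$. Note that $w\ne0$.

By Lemma 6, $\delta_\varepsilon\Pi_{g_j,\lambda}s_j^\varepsilon\to v_j$. In particular $\delta_\varepsilon\ne0$ eventually. By Lemma 2, $A_{g_j}-\lambda$ is invertible on the orthogonal complement of its kernel, so $(1-\Pi_{g_j,\lambda})s_j^\varepsilon$ stays bounded. Therefore
$$\delta_\varepsilon W_j^\varepsilon\to v_j\quad\text{in }L^2_{\rm loc}.$$
Multiplying (6) by $\delta_\varepsilon\varepsilon^{-d}$ gives
$$\delta_\varepsilon^2\varepsilon^{-d}\langle w_\varepsilon,w\rangle\to\sum_j\int\chi_{g_j}v_j\cdot L_\lambda w[y_j]=V.$$
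Thus $\varepsilon^d\delta_\varepsilon^{-2}\to\|w\|^2/V$.

Fix $T>0$, and let $Z_\varepsilon$ be the union of the balls $B(y_j,T\varepsilon)$. Then
$$\int_{Z_\varepsilon}|w_\varepsilon|^2=\frac{\varepsilon^d}{\delta_\varepsilon^2}\sum_j\int_{|x|<T}|\delta_\varepsilon W_j^\varepsilon|^2\to\frac{\|w\|^2}V\sum_j\int_{|x|<T}|v_j|^2 .$$
Also $1_{Z_\varepsilon^c}w_\varepsilon\rightharpoonup w$, so $\liminf\int_{Z_\varepsilon^c}|w_\varepsilon|^2\ge\|w\|^2$. Adding the two contributions and letting $T\to\infty$ gives $1\ge2\|w\|^2$. ∎

## 4. Bumps with nonzero coupling

In this section and the next, fix $M>0$ and $0<b\le\beta(M)$. A profile is *admissible* if its slope is less than $M$ and $r(g)<b$. By Lemma 5, all sufficiently small multiples of a profile are admissible.

Every $\mu$ with $0<|\mu|<b$ is an eigenvalue for some admissible profile. Indeed, Lemma 5 provides an admissible $g$ with $r(g)=|\mu|$. By Lemma 2, one of $\pm\mu$ is an eigenvalue of $A_g$. Finally, $A_{-g}$ is unitarily equivalent to $-A_g$.

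For $\lambda\in\Sigma$, let $\mathcal A_\lambda$ be the linear span of the forms $\alpha_{g,\lambda}$ with $g$ admissible and $r(g)<|\lambda|$. It is invariant under orthogonal changes of the variable $x'$.

**Lemma 9.**

(a) *For every $\lambda\in\Sigma$, the space $\mathcal A_\lambda$ contains the forms $\xi'\cdot\eta'$ and $\xi_d\eta_d$.*

(b) *For $\lambda$ in an open dense subset of $\Sigma$, it contains all symmetric bilinear forms.*

*Proof.* We use profiles $tg$ with $g\ge0$ nonzero and $t>0$. Put
$$G_t=\{0<x_d<tg(x')\},\qquad A=A_{tg},\qquad f_i=P(1_{G_t}e_i).$$
On $G_t$ we have $L_\lambda\xi=(\xi',\xi_d/a_+)$. Plancherel's theorem and a change of variables give
$$\langle f_i,f_j\rangle=t\int|\widehat{1_{G_1}}(k)|^2\,\frac{m_im_j}{|m|^2}\,dk,\qquad m=(tk',k_d).\tag{9}$$

(a) Take $g$ radial and $t$ small. By symmetry $\alpha_{tg,\lambda}(\xi,\eta)=\alpha_1\,\xi'\cdot\eta'+\alpha_2\,\xi_d\eta_d$.

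*The tangential coefficient.* We have
$$\alpha_1=|G_t|+\gamma_1,\qquad\gamma_1=\langle(A-\lambda)^{-1}f_1,f_1\rangle .$$
The pairing $\langle f_1,\nabla u\rangle=-t\int u(x',tg(x'))\,\partial_1g\,dx'$ vanishes whenever $u$ is constant on the graph. So $f_1\in\mathcal S_{H_{tg}}$. By (9), $f_1\ne0$, and dominated convergence gives $\|f_1\|^2=o(t)$. Since $r(tg)\to0$, it follows that $\lambda\gamma_1<0$ and $\gamma_1=o(t)$.

*The normal coefficient.* Let $z=\nabla(\zeta\max(x_d,0))$, where $\zeta\in C_c^\infty$ equals $1$ near $\overline{G_t}$. Then $1_{H_{tg}}z=1_{G_t}e_d$. Hence $f_d=(\frac12-A)z$ and $|G_t|=\langle(\frac12-A)z,z\rangle$. Therefore
$$\alpha_2=a_+^{-2}\big(|G_t|+\langle(A-\lambda)^{-1}f_d,f_d\rangle\big)=a_+^{-1}\langle(\tfrac12-A)(A-\lambda)^{-1}z,z\rangle .$$
Multiplying by $\frac14-\lambda^2=a_+(\frac12+\lambda)$ gives
$$(\tfrac14-\lambda^2)\alpha_2=-|G_t|+\gamma_2,\qquad\gamma_2=\langle(\tfrac14-A^2)(A-\lambda)^{-1}z,z\rangle .$$
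Only the component of $z$ in $\mathcal S_{H_{tg}}$ contributes to $\gamma_2$, so $\lambda\gamma_2\le0$. This component has the least norm among gradients of functions with trace $tg$ on the graph. Comparison with $tg(x')\zeta_1(x_d)$, for a fixed cutoff $\zeta_1$, gives $\gamma_2=O(t^2)$.

Represent forms of this type by the pair $(\alpha_1,(\frac14-\lambda^2)\alpha_2)$. We have shown that $\mathcal A_\lambda$ contains
$$|G_t|\,(1,-1)+(\gamma_1,\gamma_2).$$
Dividing by $|G_t|=t|G_1|$ and letting $t\to0$ shows that it contains $(1,-1)$. It then also contains $(\gamma_1,\gamma_2)$. These two vectors are independent, because $\gamma_1\ne0$ and $\gamma_1\gamma_2\ge0$.

(b) We first arrange that $\langle f_i,f_j\rangle\ne0$ for all $i<j$. Consider the region under a step function,
$$G_1=[0,1]^d\ \cup\ \big([2,3]^{d-1}\times[0,2]\big).$$
The interaction of each box with itself vanishes by reflection symmetry. Between the two boxes, the $(i,j)$ entry of $P$ has kernel a nonzero constant times $(x-y)_i(x-y)_j|x-y|^{-d-2}$.

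For $j<d$ this kernel has a fixed sign. For $j=d$, the lower half of the second box contributes zero, by reflection in $x_d=1/2$, and on the upper half the kernel has a fixed sign. So all off-diagonal entries are nonzero at $t=1$. This persists when the step function is approximated in $L^1$ by a profile $g\ge0$.

The right side of (9) is real analytic in $t>0$. Hence there are arbitrarily small $t$ for which all off-diagonal entries are nonzero. Fix such a $t$.

For $i<j$, the number $\alpha_{tg,\lambda}(e_i,e_j)$ is a nonzero multiple of $\langle(A-\lambda)^{-1}f_i,f_j\rangle$. This function of $\lambda$ is holomorphic on the connected set $\mathbb C\setminus([-r(tg),r(tg)]\cup\{\pm\frac12\})$. It is asymptotic to $-\langle f_i,f_j\rangle/\lambda$ at infinity, so its zeros are isolated.

Since $r(tg)$ can be arbitrarily small, for an open dense set of $\lambda\in\Sigma$ the space $\mathcal A_\lambda$ contains a form with all off-diagonal entries nonzero. The forms $\xi_i\eta_j+\xi_j\eta_i$, $i<j$, transform by distinct nontrivial characters under sign changes of $x_1,\dots,x_{d-1}$. Averaging against these characters shows that each of them lies in $\mathcal A_\lambda$. Rotations then give $\xi_i\eta_i-\xi_j\eta_j$ for $i<j<d$. Part (a) supplies the remaining diagonal forms. ∎

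Call $\mu\in\Sigma$ *bright* if there is an admissible $h$ with $C_{h,\mu}e_i\ne0$ for every $i=1,\dots,d$.

**Lemma 10.** *Bright values are dense in $(-b,b)$. If $\mu$ is bright and $\xi\ne0$, there is an admissible $g$ with $C_{g,\mu}\xi\ne0$.*

*Proof.* The orbit of $\xi$ under sign changes of $x_1,\dots,x_{d-1}$ spans a space containing some $e_i$. So for the second assertion we can take $g$ to be a reflected copy of $h$.

For the first assertion, let $I\subset(-b,b)\cap\Sigma$ be an open interval on which Lemma 9(b) holds. Consider pairs $(h,\mu)$ with $h$ admissible and $\mu\in I$ an eigenvalue of $A_h$. Among those of smallest multiplicity, choose one for which $C_{h,\mu}e_i\ne0$ for as many $i$ as possible. Suppose, for a contradiction, that $C_{h,\mu}e=0$ for some coordinate vector $e$.

Then $s_\lambda=(A_h-\lambda)^{-1}P(\chi_hL_\lambda e)$ has a removable singularity at $\lambda=\mu$. Put $U_\lambda=L_\lambda e+s_\lambda$. The field $U_\mu$ solves (1) for $H_h$ and $\mu$. It is nonzero, since it is not in $L^2$.

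Let $v$ be a unit eigenvector of $A_h$ for $\mu$. By Lemma 3(c) there is a flat point $y$, away from $\operatorname{supp}h$, with $v[y]\ne0$ and $U_\mu[y]\ne0$. By Lemma 9(b) there is an admissible $g$ with $r(g)<|\mu|$ and
$$\alpha_{g,\mu}(v[y],U_\mu[y])\ne0.$$

Insert the bump $g$ at $y$. This gives profiles $h_\varepsilon$ with $\chi_{h_\varepsilon}=\chi_h+\chi^\varepsilon$. They are admissible for small $\varepsilon$, by Lemma 7(a). By Lemma 7(b) and minimality of the multiplicity, $\Pi_\varepsilon$ is the eigenprojection of a single eigenvalue $\mu_\varepsilon\to\mu$. Hence $C_{h_\varepsilon,\mu_\varepsilon}\to C_{h,\mu}$, and the nonzero vectors $C_{h,\mu}e_i$ remain nonzero.

Put $v_\varepsilon=\Pi_\varepsilon v$, so that $v_\varepsilon\to v$. By (5),
$$\int\chi_h\,v_\varepsilon\cdot L_{\mu_\varepsilon}e=\langle v_\varepsilon,(A_h-\mu_\varepsilon)s_{\mu_\varepsilon}\rangle=\int\chi^\varepsilon v_\varepsilon\cdot s_{\mu_\varepsilon}.$$
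Add $\int\chi^\varepsilon v_\varepsilon\cdot L_{\mu_\varepsilon}e$ to both sides. Applying (7) to $v_\varepsilon$ and Lemma 3(b) to $U_{\mu_\varepsilon}$, we obtain
$$\langle v_\varepsilon,C_{h_\varepsilon,\mu_\varepsilon}e\rangle=\int\chi^\varepsilon v_\varepsilon\cdot U_{\mu_\varepsilon}=\varepsilon^d\big(\alpha_{g,\mu}(v[y],U_\mu[y])+o(1)\big).$$
So $C_{h_\varepsilon,\mu_\varepsilon}e\ne0$ as well. This contradicts the choice of $(h,\mu)$. Hence $\mu$ is bright. ∎

## 5. Removing all eigenvalues

Fix also $b'\in[b,\frac12]$. Let $E$ be a smooth set with $r(E)<b'$, flat in a ball $B$. Let $\mathcal M(E,B)$ be the family of sets
$$E'=(E\setminus B)\cup(H_h\cap B),$$
where $h$ is a profile of slope less than $M$, $\operatorname{supp}\chi_h\subset B$, and $r(E')<b'$.

Each $E'\in\mathcal M(E,B)$ is smooth, and is flat in some smaller ball inside $B$. By Lemma 7(a), inserting admissible bumps there keeps us in $\mathcal M(E,B)$ for all small $\varepsilon$. All insertions in this section are of this kind.

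**Proposition 11.** *For each unit vector $\psi\in\mathcal H$ there is $E'\in\mathcal M(E,B)$ such that $\rho_{E',\psi}(\{\lambda\})<3/4$ for all $\lambda\in[-b,b]$.*

*Proof.* Suppose not. Then each $E'\in\mathcal M=\mathcal M(E,B)$ has a unique eigenvalue $\Lambda(E')\in[-b,b]$ carrying mass at least $3/4$.

The function $\Lambda$ is continuous on $\mathcal M$. Indeed, if $E'_n\to E'$, then by Lemma 1(a) every limit point of $\Lambda(E'_n)$ is an atom of $\rho_{E',\psi}$ of mass at least $3/4$.

*Step 1: $\Lambda$ takes a bright value.* By Lemma 4, $\Lambda$ is not identically zero. Among the $E'$ with $\Lambda(E')\ne0$, choose one for which $\lambda=\Lambda(E')$ has smallest multiplicity.

Take a unit eigenvector $w$ for $\lambda$ and a flat point $y$ with $w[y]\ne0$. By Lemma 9(a) there is an admissible $g$ with $r(g)<|\lambda|$ and $\alpha_{g,\lambda}(w[y],w[y])\ne0$. Insert it at $y$ to obtain a path $E'_\varepsilon\in\mathcal M$, $0\le\varepsilon\le\varepsilon_0$.

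Suppose that $\Lambda(E'_\varepsilon)=\lambda$ along the whole path. By minimality and Lemma 7(b), $\Pi_\varepsilon$ is then the eigenprojection for $\lambda$ when $\varepsilon$ is small. Applying (6) and (7) to $w_\varepsilon=\Pi_\varepsilon w$ gives
$$0=\varepsilon^d\big(\alpha_{g,\lambda}(w[y],w[y])+o(1)\big),$$
which is false. So $\Lambda$ is nonconstant on the path, and its range contains an interval. By Lemma 10, $\mu=\Lambda(F)$ is bright for some $F\in\mathcal M$.

*Step 2: resonant bumps split this atom.* Let $Y=\ker(A_F-\mu)$, a finite-dimensional space. There are distinct flat points $y_j$ and admissible profiles $g_j$ such that
$$Y\ni w\mapsto\big(C_{g_j,\mu}w[y_j]\big)_{j=1}^N\quad\text{is injective.}\tag{10}$$
To see this, suppose that some $w\ne0$ lies in the kernel for the choices made so far. Lemma 3(c) gives a new point $y$ with $w[y]\ne0$. Lemma 10 gives $g$ with $C_{g,\mu}w[y]\ne0$. Adding this pair lowers the dimension of the kernel, so the process ends.

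Insert these bumps to obtain $F_\varepsilon\in\mathcal M$. Let $w_\varepsilon$ be the normalized projection of $\psi$ onto the eigenspace of $\Lambda(F_\varepsilon)$. Then $\langle w_\varepsilon,\psi\rangle^2\ge3/4$ and $\Lambda(F_\varepsilon)\to\mu$.

A weak limit point $w$ of $w_\varepsilon$ lies in $Y$ and satisfies $\|w\|^2\ge3/4$. By (10), Lemma 8 applies and gives $\|w\|^2\le1/2$. This is a contradiction. ∎

**Proposition 12.** *Let $X$ be a nonempty family of sets with a complete metric in which convergence implies $E_n\to E$. Suppose that every nonempty open subset of $X$ contains some family $\mathcal M(E,B)$. Then for all $E$ in a dense $G_\delta$ subset of $X$:*

1. *$A_E$ has no eigenvalue in $[-b,b]$;*
2. *$[-b,b]\subset\sigma(A_E)$;*
3. *all spectral measures of $A_E$ are carried by one set of Hausdorff dimension zero.*

*Proof.* Let $(\psi_n)$ be dense in the unit sphere of $\mathcal H$. We obtain each property on a countable intersection of open dense sets, and apply Baire's theorem.

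(1) Consider the set of $E$ for which $\rho_{E,\psi_n}$ has an atom of mass at least $3/4$ in $[-b,b]$. It is closed by Lemma 1(a), and has empty interior by Proposition 11. If $A_E$ has an eigenvalue in $[-b,b]$, then $E$ lies in one of these sets: take $\psi_n$ close to a unit eigenvector.

(2) Let $I\subset(-b,b)$ be an open interval with rational endpoints. The condition $\sigma(A_E)\cap I\ne\emptyset$ is open by Lemma 1(a). For density, take a family $\mathcal M(E,B)$ and insert at $y$ an admissible profile $g$ with an eigenvalue in $I$. Then $\varepsilon^{-1}(E_\varepsilon-y)\to H_g$. By similarity invariance and Lemma 1(a), $\sigma(A_{E_\varepsilon})$ meets $I$ for small $\varepsilon$.

(3) For given $n$ and $k$, require that there be a finite union $V_{n,k}$ of open intervals $I_l$ with
$$\sum_l|I_l|^{1/k}<2^{-k},\qquad\rho_{E,\psi_n}(V_{n,k})>1-2^{-k}.$$
This condition is open by Lemma 1(a). It is dense because smooth sets have countable spectrum, by Lemma 2. If it holds for all $n$ and $k$, then $\bigcup_n\liminf_kV_{n,k}$ has Hausdorff dimension zero and carries every $\rho_{E,\psi_n}$. It therefore carries every spectral measure. ∎

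## 6. Proofs of the theorems

### Proof of Theorem A

Choose coordinates with $p=0$ in which $\Omega_0$ is locally $\{x_d<f(x')\}$, with $f(0)=0$ and $\nabla f(0)=0$. Let $\zeta$ be a cutoff equal to $1$ near $0$. The diffeomorphism $x\mapsto x-\zeta(x/\delta)f(x')e_d$ has bi-Lipschitz constant $1+O(\delta)$ and flattens the boundary near $0$. By Lemma 1(b), for small $\delta$ it preserves the inequality $r<b$. So we may assume that $\Omega_0$ is flat in a ball $B_0$ centred at $0$ and contained in the prescribed neighbourhood.

By Lemma 5 choose $M$ with $\beta(M)\ge b$, and put $b'=b$. Fix $0<\tau<1$ with $\{|x'|\le\tau,\ |x_d|\le\tau^2\}\subset B_0$. Write $\Omega_h=(\Omega_0\setminus B_0)\cup(\{x_d<h(x')\}\cap B_0)$, and let
$$X_0=\big\{h\in C_c^\infty(\{0<|x'|<\tau\}):\ \|\nabla h\|_\infty<M,\ \ |h(x')|\le|x'|^2,\ \ r(\Omega_h)<b\big\}.$$
This set contains $0$. Let $X$ be its closure in the Fréchet space $C^\infty(\mathbb R^{d-1}\setminus\{0\})$.

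Convergence in $X$ implies uniform convergence. Each $h\in X$, extended by $h(0)=0$, is $M$-Lipschitz and satisfies $|h|\le|x'|^2$. So $\Omega_h$ is a Lipschitz domain with property 1 of the theorem. By Lemma 1(a), $r(\Omega_h)\le b$.

Let $O\subset X$ be nonempty and open. It contains some $h\in X_0$. For small $\delta\in(0,\tau)$, the function $h$ vanishes on $\{|x'|<\delta\}$, and $O$ contains every member of $X$ that agrees with $h$ on $\{|x'|\ge\delta\}$. Let $B$ be a ball of radius $\delta^2/16$ centred at a point $(y',0)$ with $|y'|=\delta/2$. On $B$ we have $\delta/4<|x'|<\delta$ and $|x_d|\le|x'|^2$. So every set in $\mathcal M(\Omega_h,B)$ is $\Omega_{\tilde h}$ for some $\tilde h\in X_0\cap O$.

Proposition 12 therefore applies. For generic $h\in X$, the operator $K^*_{\Omega_h}$ has spectrum exactly $[-b,b]$, has no eigenvalues, and has spectral measures carried by a set of dimension zero. In particular its spectrum is purely singular continuous. ∎

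### Proof of Theorem B

Throughout, take $b'=1/2$. By Lemma 2 the condition $r(E')<b'$ is then automatic.

*Part 1.* Fix $0<M'<M$. We apply Section 5 with slope bound $M'$ and $b=\beta(M')$.

Let $O$ be a nonempty open set of $M$-Lipschitz functions on the sphere, taken with its geodesic distance. It contains a smooth $f$ with $\|\nabla f\|_\infty<M$. At a maximum point $\theta_0$, the function $f$ agrees to first order with $f(\theta_0)-\log(\theta\cdot\theta_0)$, which describes the tangent plane. After a $C^1$-small change of $f$, we may assume that the corresponding domain $E$ is flat near $e^{f(\theta_0)}\theta_0$, with normal $\theta_0$.

The outward normal of $E$ makes the angle $\arctan|\nabla f|$ with the radial direction. Let $B$ be a small ball about $e^{f(\theta_0)}\theta_0$, and let $E'\in\mathcal M(E,B)$. Inside $B$, the normal of $E'$ is within angle $\arctan M'$ of $\theta_0$. If $B$ is small enough, the normal of $E'$ therefore makes an angle less than $\arctan M$ with the radial direction everywhere.

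Each ray from the origin then crosses $\partial E'$ only outwards, hence exactly once. So $E'$ is the star-shaped domain of an $M$-Lipschitz function $\tilde f$, and $|e^{\tilde f}-e^f|\le\operatorname{diam}B$. Thus $\mathcal M(E,B)\subset O$ for small $B$, and Proposition 12 applies.

Finally, intersect the resulting dense $G_\delta$ sets along a sequence $M'\uparrow M$. By (3), $\beta(M')\to\beta(M)$, and Part 1 follows.

*Part 2.* Take $b=\beta(M)$. Profiles of slope less than $M$ are dense in the space of $M$-Lipschitz functions. By Lemma 1(a), every set in the family has $r\le\beta(M)$.

A nonempty open set contains such a profile $h$, together with all $M$-Lipschitz functions that agree with $h$ on some large ball. It therefore contains $\mathcal M(H_h,B)$ for a distant ball $B$. Proposition 12 completes the proof. ∎

**Remark (the range of $b$).** A ball has $r=\frac{d-2}{2d}$. Colbrook and Sadeghi [CS] proved that this is the minimum among bounded $C^{1,\alpha}$ domains. Their lower bound extends to our Lipschitz domains. Let $z_i\in\mathcal S_\Omega$ equal $e_i$ in $\Omega$. Then $P(1_\Omega e_i)=(\frac12-A_\Omega)z_i$, so
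$$|\Omega|=\sum_i\|P(1_\Omega e_i)\|^2\ge(\tfrac12-r(\Omega))\sum_i\langle(\tfrac12-A_\Omega)z_i,z_i\rangle=d\,(\tfrac12-r(\Omega))\,|\Omega|.$$
Hence $r(\Omega)\ge\frac{d-2}{2d}$.

## References

- [AK] H. Ammari and H. Kang, *Polarization and Moment Tensors*, Springer, 2007.
- [BZ] E. Bonnetier and H. Zhang, Characterization of the essential spectrum of the Neumann–Poincaré operator in 2D domains with corner via Weyl sequences, arXiv:1702.08127.
- [CS] M. J. Colbrook and S. Sadeghi, A sharp isoperimetric inequality for the Neumann–Poincaré operator in every dimension, arXiv:2608.20466.
- [dLP] M. de León-Contreras and K.-M. Perfekt, The quasi-static plasmonic problem for polyhedra, arXiv:2103.13071.
- [FJR] E. B. Fabes, M. Jodeit and N. M. Rivière, Potential techniques for boundary value problems on $C^1$-domains, *Acta Math.* 141 (1978).
- [HKL] J. Helsing, H. Kang and M. Lim, Classification of spectra of the Neumann–Poincaré operator on planar domains with corners by resonance, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017), 991–1011.
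- [HP] J. Helsing and K.-M. Perfekt, The spectra of harmonic layer potential operators on domains with rotationally symmetric conical points, arXiv:1703.01628.
- [KLY] H. Kang, M. Lim and S. Yu, Spectral resolution of the Neumann–Poincaré operator on intersecting disks and analysis of plasmon resonance, arXiv:1501.02952.
- [KPS] D. Khavinson, M. Putinar and H. S. Shapiro, Poincaré's variational problem in potential theory, *Arch. Ration. Mech. Anal.* 185 (2007).
- [LPS] W. Li, K.-M. Perfekt and S. P. Shipman, Infinitely many embedded eigenvalues for the Neumann–Poincaré operator in 3D, arXiv:2009.04371.
- [LS] W. Li and S. P. Shipman, Embedded eigenvalues for the Neumann–Poincaré operator, arXiv:1806.00950.
- [P] K.-M. Perfekt, Plasmonic eigenvalue problem for corners: limiting absorption principle and absolute continuity in the essential spectrum, arXiv:1911.12294.
- [PP1] K.-M. Perfekt and M. Putinar, Spectral bounds for the Neumann–Poincaré operator on planar domains with corners, arXiv:1209.3918.
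- [PP2] K.-M. Perfekt and M. Putinar, The essential spectrum of the Neumann–Poincaré operator on a domain with corners, arXiv:1601.03183.
- [R] M. Ruiz, A block-Toeplitz approach to the spectrum of the Neumann–Poincaré operator on self-similar chains, arXiv:2608.30991.
- [S] B. Simon, Operators with singular continuous spectrum: I. General operators, *Ann. of Math.* 141 (1995).
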